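# Universal TSP in arbitrary metrics: every order is logarithmic or worst possible

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *universal traveling salesperson problem*, a linear order on a metric space is fixed in advance, and every requested set of points is visited in this order. On sets of $n$ points, any order is $(n-1)$-competitive. Erschler and Mitrofanov (2023) showed that on a doubling space, every order either has ratio exactly $n-1$ for all $n$, or has ratio $O(\log n)$. For general metric spaces they left this *gap problem* open, even for the best order on the space. They conjectured a characterization through the Assouad–Nagata dimension that would imply the gap for the best order.

We obtain two results:

- *gap:* we settle the gap problem in its strong form. In every metric space, an order that beats the trivial ratio for one input size is $O(\log n)$-competitive for all sizes;
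- *dimension:* we prove the conjectured characterization up to an iterated logarithm. If such an order exists, then every $n$-point subset has partitions of constant multiplicity at all scales, with diameters off by a factor of only $O(\log\cdots\log n)$, for any fixed number of logarithms.

One step in the proof of the gap resembles the reduction to *types* and *switches* that Abrahamsen, Bercea, Beretta, Klausen, and Kozma (ESA 2024) used for online TSP.

## 1 Introduction

Let $(M,d)$ be a metric space, and let $\prec$ be a linear order on $M$. The *tour* of a finite set $S=\{x_1\prec\dots\prec x_n\}$ consists of the *steps* $(x_i,x_{i+1})$, and it has cost
$$\mathrm{cost}(S)=\sum_{i=1}^{n-1}d(x_i,x_{i+1}).$$
Let $\mathrm{OPT}(S)$ be the length of a shortest path through all points of $S$. The *competitive ratio* of the order is
$$R(n)=\sup\left\{\frac{\mathrm{cost}(S)}{\mathrm{OPT}(S)} : S\subseteq M,\ 2\le |S|\le n\right\}.$$
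No step is longer than $\mathrm{OPT}(S)$, so $R(n)\le n-1$. Finding an order with a small ratio is known as *universal TSP*. It models a courier who keeps one master route and skips the addresses that have no delivery on a given day.

Platzman and Bartholdi [20] gave an order on the unit square with $R(n)\in O(\log n)$, and Bertsimas and Grigni [5] showed that this bound is tight for that order. Lower bounds for arbitrary orders on the square appear in [15, 18]. We mention two related settings.

- *Online TSP* [1, 3, 4]: the points arrive one at a time, and each is assigned an array cell on arrival. The algorithm may adapt to the past, but has limited space. A universal order has no space constraint, but cannot adapt.
- *Finite universes* [6, 8, 13, 14, 17]: the ratio is measured in terms of $|M|$ rather than $|S|$. A ratio of $O(\log^2|M|)$ is always achievable [14]. Such bounds say nothing when $M$ is infinite, or very large compared to $S$.

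Erschler and Mitrofanov [10, 11] studied which functions $R$ can occur.¹ They found a gap: on a *doubling* space, every order satisfies either $R(n)=n-1$ for all $n$, or $R(n)\in O(\log n)$. Their *gap problem* [11] asks whether every metric space either admits an $O(\log n)$-competitive order, or has ratio $n-1$ under all orders. Its strong form asks for the dichotomy for each individual order, as in the doubling case. Our main result settles both forms.

**Theorem 1.** *For every linear order on every metric space, either $R(n)=n-1$ for all $n\ge2$, or $R(n)\in O(\log n)$. More precisely, if $R(s)\le s-1-\varepsilon$ for some integer $s$ and some $\varepsilon>0$, then $R(n)\le c\log n$ for all $n\ge 2$, where $c$ depends only on $s$ and $\varepsilon$.*

Thus, growth rates such as $\sqrt n$, $\log^2 n$, or $\log n\log\log n$ never occur. By [5], the logarithm cannot be improved.

Call an order *good* if it satisfies the hypothesis of Theorem 1. Throughout, $s$ and $\varepsilon$ are its parameters, $\kappa=s^2/\varepsilon+2$, and hidden constants depend only on $s$ and $\varepsilon$. Logarithms are to base $2$.

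**Types and switches.** For online TSP in $\mathbb R^d$, Abrahamsen et al. [1] cut the space into boxes and regard all points of a box as items of one *type*. This leaves a problem in the uniform metric, where only the *switches* between types count. Their algorithm keeps the number of switches nearly linear in the number of types, and the optimum pays for the types.

Our proof has a similar step at every scale. In our setting there is no algorithm to design, since the order is given. We show that a good order makes few switches by itself.

**Theorem 2.** *Let $\prec$ be good, and let a finite set $S$ be partitioned into $N$ types, each of diameter at most $r$. Then the tour of $S$ has $O\big(N(\log\log 4N)^s\big)$ steps longer than $\kappa^3r$.*

In a doubling space, each scale contributes $O(\mathrm{OPT})$ to the cost of a good order, and the gap follows by summing over $O(\log n)$ scales. In general spaces this fails: a single scale can cost $\omega(\mathrm{OPT})$ (Claim 7). We show that a scale can be expensive only where the input has large volume growth, and that the total growth over all scales is limited.

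**Dimension.** A *$(K,m)$-partition at scale $r$* is a partition into parts of diameter at most $Kr$, such that every set of diameter at most $r$ meets at most $m$ parts. A space has *finite Assouad–Nagata dimension* if it has $(K,m)$-partitions at all scales, for some constants $K$ and $m$.

Jia et al. [17] used partitions of this kind to construct universal tours. Erschler and Mitrofanov [11] proved that every space of finite Assouad–Nagata dimension has an $O(\log n)$-competitive order. They conjectured that, conversely, a space with a good order has finite dimension; this was their proposed route to the gap. Mitrofanov [19] proved a topological analogue for compact spaces.

Theorem 1 bypasses the conjecture, and we do not settle it. We prove it up to a very slowly growing factor. Let $L_q(n)$ be the result of applying $x\mapsto\lceil\log x\rceil+1$ to $n$ a total of $q$ times.

**Theorem 3.** *Suppose that $M$ has a good order. For every integer $q\ge0$, every $n$-point subset of $M$ has $(K,m)$-partitions at all scales, with $K\in O(2^qL_q(n))$ and $m=3^{2s(q+1)}$. In particular, one can take $K,m\le 2^{O(\log^* n)}$.*

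For fixed $q$, the multiplicity $m$ is constant and $K$ is a $q$-fold logarithm. The theorem turns obstructions to partitioning into lower bounds for universal TSP. Such lower bounds are known for expanders [6, 11, 13]. The following one assumes no global expansion, and very little girth.

**Corollary 4.** *For all $s\ge3$ and $\varepsilon>0$ there is a $c$ with the following property. On every connected $n$-vertex graph with minimum degree at least $3$ and girth at least $2^{c\log^*n}$, every order has $R(s)>s-1-\varepsilon$.*

**Paper structure.** In §2 we bound the number of switches (Theorem 2) and derive the gap (Theorem 1). The results on dimension (Theorem 3, Corollary 4) are in §3. Open questions are listed in §4. Two proofs are deferred to the Appendix.

¹ Their *order ratio function* counts steps rather than points, so its value at $k$ is $R(k+1)$. In their terminology, a good order is one with a finite *order breakpoint*.

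## 2 Competitiveness for universal TSP

Fix a good order $\prec$. Two sets $A,B\subseteq M$ *alternate* if there are points $z_1\prec\dots\prec z_s$ with $z_i\in A$ for odd $i$ and $z_i\in B$ for even $i$.

We use goodness only through the following claim. It is a quantitative form of the relation between the ratio and "snakes" in [10].

**Claim 5.** *If $A$ and $B$ alternate and both have diameter at most $r$, then $A\cup B$ has diameter at most $\kappa r$.*

*Proof.* Let $\delta=\inf\{d(a,b):a\in A,\ b\in B\}$ and $Z=\{z_1,\dots,z_s\}$. Then $\mathrm{cost}(Z)\ge(s-1)\delta$. Visiting first the odd and then the even points shows that $\mathrm{OPT}(Z)\le(s-2)r+(\delta+2r)=\delta+sr$. Hence
$$(s-1)\delta\le(s-1-\varepsilon)(\delta+sr),$$
so $\delta\le s^2r/\varepsilon$. The diameter of $A\cup B$ is at most $\delta+2r$. ∎

### 2.1 Types and switches

In this subsection we prove Theorem 2. If all types were far from each other, then no two of them would alternate, and the switches would form a Davenport–Schinzel sequence [21]. However, nearby types may alternate freely, and a type may have arbitrarily many others nearby.

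We therefore use alternation as a reason to *merge* types. After one round of merging, the tour splits into batches with few types each. The binary subdivision below is in the spirit of the divide-and-conquer bounds for Davenport–Schinzel sequences.

**Notation.** For $q\ge0$, let $F_q(N)$ be the largest $J$ for which there are a number $r>0$ and points
$$x_1\prec y_1\prec x_2\prec y_2\prec\dots\prec x_J\prec y_J$$
with the following two properties:

- the points can be partitioned into at most $N$ types of diameter at most $r$;
- $d(x_i,y_i)>\kappa^{q+1}r$ for all $i$.

We call the pairs $(x_i,y_i)$ *switches*. If $s$ switches lead from a type $A$ to a type $B$, then $A$ and $B$ alternate. By Claim 5 these switches have length at most $\kappa r$, which is impossible. Thus
$$F_q(N)\le F_0(N)\le sN^2. \tag{1}$$

**Lemma 6.** *Let $h=\lceil\log(2sN^2)\rceil$ and $W=h^s$. For all $q\ge0$,*
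$$F_{q+1}(N)\le 2^sN+\left(\frac{2^sN}{W}+1\right)F_q(2W+1).$$

*Proof.* Consider $J=F_{q+1}(N)$ switches as in the definition. By (1), we can place their $2J$ endpoints, in order, at distinct leaves of a complete binary tree of height $h$.

*Signatures.* A node is a *fork* of a type $A$ if both of its child subtrees contain points of $A$. For a point $p\in A$, list the forks of $A$ on the path from the root to $p$, starting at the root. If there are at least $s$ of them, then the first $s$ form the *signature* $(v_1,\dots,v_s)$ of $p$.

Under the ancestor relation, the forks and points of $A$ form a binary tree whose internal nodes are the forks. The points without a signature are its leaves of depth less than $s$. The signatures correspond to its internal nodes of depth $s-1$. Thus each type has at most $2^s$ points without a signature, and at most $2^s$ distinct signatures.

Discard the at most $2^sN$ switches that have an endpoint without a signature.

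*Merging.* Suppose that $p\in A$ and $p'\in B$ have the same signature $(v_1,\dots,v_s)$. For $i<s$, let $T_i$ be the child subtree of $v_i$ that does not contain $v_{i+1}$. Let $T_s$ be the subtree rooted at $v_s$.

These $s$ subtrees are disjoint, and each contains points of both $A$ and $B$. Going through them from left to right, we can pick points from $A$ and $B$ in turn. So $A$ and $B$ alternate, and $d(p,p')\le\kappa r$ by Claim 5.

We may therefore use the signatures as new types. There are at most $2^sN$ of them, and each has diameter at most $r'=\kappa r$. Every switch is longer than $\kappa^{q+1}r'$.

*Batches.* Scan the remaining switches in order, and group them into batches. Close a batch as soon as its endpoints have at least $2W$ distinct signatures. Each batch has at most $2W+1$ signatures, and hence at most $F_q(2W+1)$ switches.

Let $p$ be the first point of a batch. Suppose that a signature $(v_1,\dots,v_s)$ occurs in this batch and also in an earlier one. The leaves below $v_s$ form an interval, so they include $p$. Then all of $v_1,\dots,v_s$ are among the $h$ proper ancestors of $p$. There are at most $h^s=W$ such signatures.

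Consequently, each closed batch contains at least $W$ signatures that have not occurred before. There are thus at most $2^sN/W+1$ batches. ∎

*Proof of Theorem 2.* We have $W\in O(\log^s 2N)$, and in particular $W\in O(N)$. Lemma 6 and (1) give
$$F_1(N)\in O(NW+W^2)\subseteq O(N\log^s 2N).$$
Applying the lemma again,
$$F_2(N)\in O\big(N+(N+W)\log^s 2W\big)\subseteq O\big(N(\log\log 4N)^s\big).$$
Among the steps longer than $\kappa^3r$, take every other one, starting with the first. These steps have distinct endpoints, so there are at most $F_2(N)$ of them. ∎

Some superlinear factor is necessary in Theorem 2. Let $\alpha$ denote the inverse Ackermann function.

**Claim 7 (Proof in Appendix A).** *For every $N\ge2$ and all sufficiently small $r>0$, there is a finite ordered metric space $S$ with $R(5)\le 7/2$ and $\mathrm{OPT}(S)\le N$, consisting of $N$ types of diameter at most $r$, whose tour has $\Omega(N\alpha(N))$ steps of length $1$.*

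### 2.2 Summing over the scales

We now prove Theorem 1. Let $S$ have $n\ge2$ points, and rescale so that $\mathrm{OPT}(S)=1$. Write $B(z,t)=\{x\in S:d(x,z)\le t\}$.

A step has *scale* $j\in\mathbb Z$ if its length lies in $(2^j,2^{j+1}]$. The steps of length at most $1/n$ cost at most $1$ in total. No step is longer than $1$, so the remaining steps fall into at most $\log n+1$ scales, all negative.

**Weights.** Fix an optimal path through $S$. Give each point $z$ the weight $\mu(z)$, equal to $1/n$ plus the lengths of the edges of this path that are incident to $z$. Then $\mu(S)=3$, and
$$\mu(B(z,t))\ge t\qquad\text{for all } z\in S \text{ and } 0\le t\le1. \tag{2}$$
This is clear if $B(z,t)=S$. Otherwise, follow the optimal path from $z$ towards a point outside the ball, until it first leaves the ball. The traversed edges have total length more than $t$, and each has an endpoint in the ball.

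Define the *growth* at $z$, and a smoothed version of it, by
$$a_i(z)=\log\frac{\mu(B(z,2^{i+1}))}{\mu(B(z,2^{i}))},\qquad g_j(z)=1+\sum_{i\in\mathbb Z}2^{-|i-j|/2}\,a_i(z).$$
The terms $a_i(z)$ are nonnegative. As in the analysis of tree embeddings [12], their sum telescopes. Every ball has weight between $1/n$ and $3$, so
$$\sum_{i\in\mathbb Z}a_i(z)\le\log(3n). \tag{3}$$

**Claim 8.** *For every $j<0$, the steps of scale $j$ have total length $O\big(\sum_{z\in S}\mu(z)g_j(z)\big)$.*

*Proof.* Let $\rho=2^j$ and $r=\rho/(8\kappa^3)$. Choose a maximal set $X\subseteq S$ of *centers* with pairwise distances greater than $4r$. Assign each point of $S$ to a center within distance $4r$. The points assigned to one center form a type of diameter at most $8r$.

Let $H$ be the graph on $X$ that joins centers at distance at most $3\rho$. The endpoints of a step of scale $j$ have different centers, since $8r\le\rho$. These centers are adjacent in $H$, since $2\rho+8r\le3\rho$.

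*Regions.* We decompose $H$ by ball growing [2]. While vertices remain, pick one, and let $D_t$ be the set of vertices within $t$ hops of it in the remaining graph. Take the smallest $t\ge0$ with $|D_{t+1}|\le2|D_t|$. Call $D_t$ a *core* and $D_{t+1}$ its *region*, and delete the core.

The cores partition $X$. Every edge of $H$ lies within some region, namely that of the first core that contains one of its endpoints.

Consider a core $D=D_t$ of size $N$. The choice of $t$ gives $N\ge2^t$, so
$$\operatorname{diam}(D)\le6\rho\log N. \tag{4}$$
Let $S'$ be the set of points whose centers are in the region of $D$. It consists of at most $2N$ types. A step of $S$ with both endpoints in $S'$ is also a step of $S'$, and a step of scale $j$ is longer than $\kappa^3\cdot 8r$. By Theorem 2, the steps of scale $j$ within $S'$ have total length
$$O\big(\rho N(\log\log 8N)^s\big)\subseteq O\big(\rho N\sqrt{\log 2N}\big). \tag{5}$$

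*Large cores have large growth.* We show that at least half of the centers $x\in D$ satisfy
$$g_j(z)\in\Omega\big(\sqrt{\log 2N}\big)\qquad\text{for all }z\in B(x,r). \tag{6}$$
For $N<4$ this follows from $g_j(z)\ge1$, so assume that $N\ge4$.

The balls $B(x,2r)$, for $x\in D$, are disjoint; let $U$ be their union. At least half of them have weight at most $2\mu(U)/N$. Let $x$ be the center of such a ball, and let $z\in B(x,r)$. Then $B(z,r)\subseteq B(x,2r)$, while $U\subseteq B(z,7\rho\log N)$ by (4). Therefore
$$\frac{\mu(B(z,7\rho\log N))}{\mu(B(z,r))}\ge\frac N2\ge\sqrt N.$$

Put $i_0=j-\lceil\log(8\kappa^3)\rceil$ and $i_1=j+2+\lceil\log\log N\rceil$. Then $2^{i_0}\le r$ and $2^{i_1+1}\ge7\rho\log N$, so
$$\sum_{i=i_0}^{i_1}a_i(z)\ge\tfrac12\log N.$$
Every $i$ in this range has $2^{-|i-j|/2}\in\Omega(1/\sqrt{\log N})$. This proves (6).

*Charging.* By (2), each ball $B(x,r)$ has weight at least $r\in\Omega(\rho)$. Together with (6), this shows that the quantity in (5) is
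$$O\Big(\sum_{x\in D}\ \sum_{z\in B(x,r)}\mu(z)g_j(z)\Big).$$
The cores partition $X$, and the balls $B(x,r)$, for $x\in X$, are disjoint. Summing over the cores proves the claim. ∎

*Proof of Theorem 1.* For every $i$ we have $\sum_{j}2^{-|i-j|/2}<6$. By (3), for every $z$, the sum of $g_j(z)$ over the at most $\log n+1$ relevant scales is at most
$$\log n+1+6\log(3n).$$
Since $\mu(S)=3$, Claim 8 gives $\mathrm{cost}(S)\in O(\log n)$.

Finally, if $R(s)\ne s-1$ for some $s$, then the order is good with $\varepsilon=s-1-R(s)$. This gives the dichotomy. ∎

## 3 Competitiveness and dimension

In this section we prove Theorem 3 and Corollary 4 (§3.1).

**The approach.** As a ball around a point $u$ grows, its last element in the order advances. We label $u$ with $2s$ positions of the order that this element passes. Claim 5 will show that points with equal labels are close. The difficulty is to choose the positions so that a set of small diameter receives only a few labels.

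A *ladder* of length $w$ over $n$ is a sequence $a=(a_0\le\dots\le a_w)$ of integers in $\{0,\dots,n-1\}$. Two ladders $a,b$ are *adjacent* if $a_t\le b_{t+1}$ and $b_t\le a_{t+1}$ for all $0\le t<w$.

**Lemma 9 (Proof in Appendix B).** *Let $q\ge0$, $n\ge1$, and $w=2^q(L_q(n)+2)-2$. One can assign to each ladder $a$ of length $w$ over $n$ an integer $\varphi(a)\in[a_0,a_w]$, so that $\varphi$ takes at most $3^{q+1}$ values on every family of pairwise adjacent ladders.*

The proof is a deterministic version of the common-prefix recursion of Bun, Nissim, Stemmer, and Vadhan [7] for privately finding an interior point. It is also related to the coloring method of Cole and Vishkin [9].

*Proof of Theorem 3.* Let $S$ have $n$ points, and rank them $0,\dots,n-1$ according to $\prec$. Fix $r>0$, and take $w$ and $\varphi$ from Lemma 9. For $u\in S$ and an integer $t\ge0$, let $b_t(u)$ be the largest rank in $B(u,tr)$. Define
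$$\ell_i(u)=\varphi\big(b_{(i-1)w}(u),\dots,b_{iw}(u)\big),\qquad i=1,\dots,2s.$$
Partition $S$ according to the label $(\ell_1(u),\dots,\ell_{2s}(u))$.

If $d(u,v)\le r$, then $B(u,tr)\subseteq B(v,(t+1)r)$, and likewise with $u$ and $v$ exchanged. Thus the $i$-th ladders of $u$ and $v$ are adjacent. By Lemma 9, a set of diameter at most $r$ receives at most $3^{2s(q+1)}$ labels.

Now suppose that $u$ and $v$ have the same label $(\ell_1,\dots,\ell_{2s})$. For $1\le i<2s$, both $b_{iw}(u)$ and $b_{iw}(v)$ lie in $[\ell_i,\ell_{i+1}]$. So each of the balls $B(u,2swr)$ and $B(v,2swr)$ contains a point whose rank is in this interval. There are two cases.

- If $\ell_i=\ell_{i+1}$ for some $i$, then the two balls intersect, and $d(u,v)\le4swr$.
- Otherwise, the $s$ intervals $[\ell_1,\ell_2],[\ell_3,\ell_4],\dots,[\ell_{2s-1},\ell_{2s}]$ are disjoint. Hence the two balls alternate, and $d(u,v)\le4\kappa swr$ by Claim 5.

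We can thus take $K=4\kappa sw\in O(2^qL_q(n))$. For the last assertion of the theorem, choose $q\in O(\log^*n)$ with $L_q(n)\le3$. ∎

### 3.1 Graphs of large girth

*Proof of Corollary 4.* Suppose that some order has $R(s)\le s-1-\varepsilon$. By Theorem 3, the graph has $(K,K)$-partitions at all scales, for an integer $K\le2^{O(\log^*n)}$. Let $t=\lfloor\log K\rfloor+1$, and take such a partition at scale $2t$.

For a part $P$, let $P_i$ be the set of vertices within distance $i$ of $P$. Each ball of radius $t$ meets at most $K$ parts, so $\sum_P|P_t|\le Kn$.

The set $P_t$ lies in a ball of radius $2tK+t$. If $c$ is large enough, then the girth exceeds $2(2tK+t)+1$, and so $P_t$ induces a forest. For $i<t$, at least $3|P_i|-(|P_i|-1)>2|P_i|$ edges have an endpoint in $P_i$. All of them lie in the forest induced by $P_{i+1}$, so $|P_{i+1}|\ge2|P_i|$. It follows that $\sum_P|P_t|\ge2^tn>Kn$, a contradiction. ∎

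## 4 Conclusion and open questions

We showed that, in any metric space, a universal order that is nontrivial for one input size is logarithmically competitive for all sizes. We list three directions that remain.

**Dimension.** The conjecture of [11] that a good order forces finite Assouad–Nagata dimension is still open. By compactness, it amounts to removing the dependence on $n$ from Theorem 3. The theorem shows that finite counterexamples would have to be extremely large. A first test is whether Corollary 4 holds when the girth is a large constant, depending only on $s$ and $\varepsilon$.

**The number of switches.** The number of long steps per type lies between $\alpha(N)$ (Claim 7) and a power of $\log\log N$ (Theorem 2). Further applications of Lemma 6 give smaller bounds for longer steps. Is the true bound always of inverse-Ackermann type? The best dependence on $s$ and $\varepsilon$ in Theorem 1 is also unknown to us.

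**Randomized orders.** If the order is drawn from a distribution and the cost is taken in expectation, then Claim 5 need not hold for any single outcome. Which growth rates of the ratio are possible in this model?

## A Proofs from §2

*Proof of Claim 7.* Hart and Sharir [16] constructed sequences of length $\Omega(N\alpha(N))$ over $N$ symbols in which consecutive entries differ, and no two distinct symbols $a,b$ form a subsequence $ababa$.

Let $S$ be the set of positions of such a sequence, in their natural order. Two distinct positions have distance $r$ if they hold the same symbol, and distance $1$ otherwise, where $r\le1/|S|\le1/2$. This is a metric, and the symbols are the types. Every step of the tour of $S$ has length $1$. Visiting the types one after another gives $\mathrm{OPT}(S)\le N$.

Consider a subset with at most five points.

- If it has one type, then its ratio is $1$.
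- If it has two types, then its optimum is at least $1$. At most three of its steps have length $1$, so its cost is at most $3+r$.
- If it has three or more types, then its optimum is at least $2$ and its cost is at most $4$.

Hence $R(5)\le7/2$. ∎

## B Proofs from §3

*Proof of Lemma 9.* We use induction on $q$, for all $n$ simultaneously.

For $q=0$ we have $w=n$. Let
$$\varphi(a)=\max\{t\in\{0,\dots,w\}: a_{w-t}\ge t\}.$$
The value $t=a_0$ qualifies, and no value above $a_w$ does. So $\varphi(a)\in[a_0,a_w]$. If $a,b$ are adjacent and $\varphi(a)=t\ge1$, then $b_{w-t+1}\ge a_{w-t}\ge t$, and hence $\varphi(b)\ge t-1$. By symmetry $|\varphi(a)-\varphi(b)|\le1$. Thus a pairwise adjacent family receives at most two values.

For $q\ge1$, let $w'$ and $\varphi'$ be given by the lemma for $q-1$ and $n'=\lceil\log n\rceil+1$. Since $L_{q-1}(n')=L_q(n)$, we have $w=2k$ for $k=w'+1$.

A *dyadic interval of height $h$* is a set $\{i2^h,\dots,(i+1)2^h-1\}$, for an integer $i\ge0$. For a ladder $a$ and $0\le t\le k$, let
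$$I_t(a)=\{a_{k-t},\ a_{k-t}+1,\ \dots,\ a_{k+t}\},$$
and let $h_t(a)$ be the height of the smallest dyadic interval that contains $I_t(a)$. Then $a'=(h_1(a),\dots,h_k(a))$ is a ladder of length $w'$ over $n'$.

If $a$ and $b$ are adjacent, then $I_t(a)\subseteq I_{t+1}(b)$ and $I_t(b)\subseteq I_{t+1}(a)$ for all $t<k$. So $a'$ and $b'$ are adjacent too.

Let $h=\varphi'(a')$, so that $h_1(a)\le h\le h_k(a)$. Let $Q$ be the dyadic interval of height $h$ that contains $I_1(a)$. The *marks* of $Q$ are its first element, its last element, and, if $h>0$, the last element of its left half. The interval $I_k(a)$ contains a mark:

- If $h<h_k(a)$, then $I_k(a)$ meets $Q$ but is not contained in it. So it contains the first or the last element of $Q$.
- If $h=h_k(a)$, then $Q$ is the smallest dyadic interval containing $I_k(a)$. Either $Q$ is a single element, or $I_k(a)$ meets both halves of $Q$ and so contains the last element of the left half.

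Let $\varphi(a)$ be the smallest mark of $Q$ in $I_k(a)$. Then $\varphi(a)\in[a_0,a_w]$.

Finally, consider a pairwise adjacent family, and fix a member $b$. For every member $a$, the interval $I_1(a)$ contains $b_k$. Within the family, $Q$ is therefore determined by $h$. By induction, $h$ takes at most $3^q$ values, and each $Q$ has at most three marks. So $\varphi$ takes at most $3^{q+1}$ values on the family. ∎
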